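# Complexity dichotomies for finding surfaces in simplicial complexes with an excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a simplicial complex with $n$ simplices, the Connected Subsurface Recognition (c-SR) problem asks for a subcomplex with a prescribed boundary that is homeomorphic to a given connected surface. It is NP-hard in general and polynomial on complexes of bounded treewidth. We determine its complexity for every minor-closed class of 1-skeletons. If the class excludes an apex graph with $h$ vertices, then c-SR can be solved, and its solutions counted, in $2^{h^{O(1)}}n^{O(1)}$ time. On every other minor-closed class, finding a 2-sphere is already NP-complete. In contrast, bounded treewidth is the exact limit of tractability for finding many disjoint surfaces, and finding any fixed closed connected 3-manifold is NP-hard even at bounded pathwidth.

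## 1 Introduction

Surfaces are among the best understood spaces in computational topology. One can test whether a simplicial complex is a surface by inspecting the links of its vertices, and one can identify a connected surface from its Euler characteristic, orientability and boundary. Locating a surface inside a larger complex is much harder. Ivanov showed that detecting a 2-sphere as a subcomplex is NP-hard [11]. Burton, Cabello, Kratsch and Pettersson showed that it is W[1]-hard in the size of the sphere [4].

Black, Blaser, Nayyeri and Vågset [1] asked which classes of complexes admit polynomial-time algorithms, and proved that complexes of bounded treewidth do. Bounded treewidth is a strong restriction, as it already fails for a finely triangulated disk. This raises the question of how far tractability extends.

We answer this question for all classes defined by a minor-closed condition on the 1-skeleton. Connected surfaces can be found well beyond bounded treewidth, and the only obstruction is the class of *apex graphs*, the graphs that can be made planar by deleting at most one vertex.

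### 1.1 Subsurface Recognition Problems

We study three problems from [1]. In each, the input contains a 2-dimensional simplicial complex $K$ and a subcomplex $B$ that is a possibly empty disjoint union of cycles.

**Problem 1.** Connected Subsurface Recognition (c-SR).
*Input:* $K$, $B$ and a connected surface $X$.
*Question:* Is some subcomplex of $K$ homeomorphic to $X$ and bounded by $B$?

**Problem 2.** Sum-of-Genus Subsurface Recognition (SoG).
*Input:* $K$, $B$ and integers $g$ and $c$.
*Question:* Is $B$ the boundary of a surface in $K$ with $c$ components and total genus $g$?

**Problem 3.** Subsurface Packing (SP).
*Input:* $K$, $B$ and an integer $c$.
*Question:* Is $B$ the boundary of a surface in $K$ with $c$ components?

### 1.2 Our Results

| Minor-closed class of 1-skeletons | c-SR | SoG and SP |
|---|---|---|
| Excludes a planar graph (bounded treewidth) | P [1] | P [1] |
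| Contains all planar graphs, excludes an apex graph | **P** | **NP-complete** |
| Contains all apex graphs | **NP-complete** | **NP-complete** |

*Table 1. Every minor-closed class falls in exactly one row. The entries in bold are proved in this paper.*

Our main result is an algorithm. It places no bound on the genus of $X$ or on the number or length of the cycles in $B$.

**Theorem 1.** *Let $H$ be an apex graph with $h$ vertices. Suppose that $K$ has $n$ simplices and that its 1-skeleton has no $H$ minor. For every connected surface $X$, the number of subcomplexes of $K$ homeomorphic to $X$ with boundary $B$ can be computed deterministically in $2^{h^{O(1)}}n^{O(1)}$ time.*

The theorem covers 1-skeletons of bounded treewidth and 1-skeletons of bounded genus. More generally, it covers every minor-closed class of bounded local treewidth [8]. Its hypothesis cannot be weakened within minor-closed classes.

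**Theorem 2.** *Deciding whether $K$ has a subcomplex homeomorphic to the 2-sphere is NP-complete, even if the 1-skeleton of $K$ is an apex graph.*

Together with [1] and a short further reduction, these theorems give the classification in Table 1.

**Theorem 3.** *Let $\mathcal G$ be a minor-closed class of graphs, and consider complexes with 1-skeleton in $\mathcal G$.*

1. *c-SR is in P if $\mathcal G$ excludes an apex graph, and is NP-complete otherwise.*
2. *SoG and SP are in P if $\mathcal G$ excludes a planar graph, and are NP-complete otherwise.*

Finally, neither Theorem 1 nor the algorithm for c-SR in [1] extends to the next dimension, unless P = NP.

**Theorem 4.** *For every closed connected 3-manifold $M$ there is a constant $k$ such that the following problem is NP-hard. Given a 3-dimensional complex whose Hasse diagram has pathwidth at most $k$, decide whether it has a subcomplex homeomorphic to $M$.*

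### 1.3 Related Work

**Tree decompositions and simplicial complexes.** The closest earlier work is [1]. It solves Problems 1–3 in $2^{O(k\log k)}n^{O(1)}$ time, where $k$ is the treewidth of the Hasse diagram, and proves this optimal for SoG and SP under the Exponential Time Hypothesis. Our reductions borrow its idea of excluding unwanted combinations of gadgets by singularities. Treewidth has also been applied to minimum chains [2], logically definable properties of triangulations [5] and Morse matchings [14].

**Graph minors.** Our algorithm follows the strategy of Robertson and Seymour [15]: simplify the input inside a flat wall until the treewidth is small. We use the Flat Wall Theorem in the form given by Kawarabayashi, Thomas and Wollan [13]. It is known that excluding an apex graph lets one avoid the exceptional vertices of that theorem [10]. We prove the version we need, with polynomial bounds. A dichotomy over minor-closed classes with a different dividing line is known for counting perfect matchings [17].

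## 2 Background

### 2.1 Simplicial Complexes and Surfaces

The ***1-skeleton*** of a complex is the graph of its vertices and edges. The ***Hasse diagram*** has a node for each simplex, adjacent to its faces of codimension one. We identify a pure 2-complex $S$ with its set of triangles, and write $\partial S$ for the set of edges lying in an odd number of them. The ***link*** of a vertex $v$ in $S$ consists of the edges $ab$ with $vab\in S$.

A nonempty $S$ is a ***surface*** exactly when the link of each of its vertices is a path or a cycle. Its boundary is then $\partial S$. If $S$ is a closed connected surface, every nonempty proper subset of $S$ has nonempty boundary.

The ***type*** $[S]$ of a connected surface with $b$ boundary cycles is the homeomorphism class of the closed surface obtained by capping these cycles with disks. It is determined by orientability and by the ***Euler genus*** $2-\chi(S)-b$. The type and $b$ determine $S$ up to homeomorphism. Types form a commutative monoid under connected sum, in which Euler genus is additive.

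### 2.2 Minors and Tree Decompositions

We use the standard notions of minor, tree decomposition, treewidth and pathwidth. A ***separation*** of a graph $G$ is a pair $(V_1,V_2)$ of sets covering $V(G)$ with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its ***order*** is $|V_1\cap V_2|$, and it is ***proper*** if both differences are nonempty.

A planar graph with $h$ vertices is a minor of a grid of side $O(h)$, and a minor-closed class has bounded treewidth exactly when it excludes a planar graph [16]. If the 1-skeleton has bounded treewidth, so does the Hasse diagram: replace each bag by the simplices it spans.

### 2.3 The Flat Wall Theorem

Start from the grid on $\{1,\dots,2r\}\times\{1,\dots,r\}$. Delete the edge between $(i,j)$ and $(i,j+1)$ whenever $i+j$ is even, and then delete the two vertices of degree one. An ***$r$-wall*** is a subdivision of the resulting graph. Its ***pegs*** are the vertices that had degree two before subdividing.

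Let $Z$ be a set of vertices of a graph. An ***elementary $Z$-reduction*** takes a separation $(V_1,V_2)$ of order at most three with $Z\subseteq V_1$, deletes $V_2\setminus V_1$, and makes $V_1\cap V_2$ a clique. A ***$Z$-reduction*** is the result of a sequence of these. The following combines [13, Theorem 1.5] with the polynomial grid theorem [6].

**Theorem 5 ([6, 13]).** *There is a polynomial $f$ with the following property. If $G$ has no $K_h$ minor and has treewidth at least $f(h,r)$, then there are a set $A$ of at most $12288h^{24}$ vertices, a separation $(Y',Y)$ of $G-A$, and an $r$-wall $W$ in $G[Y]$ such that*

1. *the set $Z=Y'\cap Y$ lies on the outer cycle of $W$ and contains all pegs, and*
2. *some $Z$-reduction $\Gamma$ of $G[Y]$ can be drawn in a disk with $Z$ on the boundary, in the order given by the outer cycle.*

## 3 Algorithms

This section proves Theorem 1. Section 3.1 describes the approach, and the later sections supply the details.

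### 3.1 Overview of the Algorithm

Suppose first that $B=\emptyset$. There are two ways to simplify the input.

The first applies when at most three vertices separate the 1-skeleton. A closed connected surface that uses both sides is a connected sum along the cycle through these vertices. We can therefore replace one side by a single triangle, weighted by the types of the surfaces that can fill this cycle on that side.

The second applies when the neighbors of a vertex $v$ induce a cycle or a union of paths. A closed surface then uses all triangles at $v$ or none of them, so we can contract an edge at $v$ without losing information.

Both operations replace the 1-skeleton by a minor. Section 3.5 shows that if neither applies and an apex graph is excluded, then the treewidth is bounded. A dynamic program finishes the computation. The Flat Wall Theorem is used only in the analysis, and the algorithm does not need to know $H$.

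A nonempty boundary adds a difficulty. The boundary may cross a separator $\{x,y,z\}$ at $x$ and $y$, and the two sides then compete for the vertex $z$ or the edge $xy$. We represent such a side by the weighted boundary of a tetrahedron. Section 3.4 shows how to resolve the competition where the 1-skeleton is locally planar.

### 3.2 Weighted Complexes

Fix the size $n$ of the original input. Let $\mathcal R$ be the ring of formal linear combinations of types with coefficients modulo $3^n$. Multiplication is connected sum, and types of Euler genus greater than $n$ are set to zero. Elements of $\mathcal R$ have size polynomial in $n$, and arithmetic takes polynomial time.

Let $F$ be a set of triangles, let $B$ be a disjoint union of cycles, and let $\omega$ assign an element of $\mathcal R$ to each subset of $F$. A ***solution*** is a connected surface $S\subseteq F$ with $\partial S=B$. The ***census*** is
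$$\Phi(F,B)=\sum_{\text{solutions }S}\omega(S)\,[S].$$
The input complex has at most $2^n$ solutions, each of Euler genus at most $n$. Its census for $\omega\equiv1$ therefore gives the exact number of solutions of each type.

A ***standard instance*** consists of the following data.

- A graph $G$, called the ***core***. Every 3-cycle of $G$ is a triangle of $F$, called a ***base***.
- Over some bases $xyz$, one new vertex $p$, called a ***peak***, with the triangles $pxy$, $pxz$ and $pyz$. A base together with the triangles at its peak, if it has one, is a ***cell***. Cells are ***plain*** or ***peaked***, and they partition $F$.
- A boundary $B$ that passes through every peak.
- A weight of the form $\omega(S)=\prod_t\omega_t(S\cap t)$, where $t$ ranges over the cells.

A plain cell has an *absent* weight and a *present* weight. The ***default*** weights are $1$ and $0$, respectively. Adding a cell with default weights does not change the census. Whenever the core gains a 3-cycle, we give it default weights unless we say otherwise.

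The input becomes a standard instance without peaks by taking the 1-skeleton as the core. Triangles of $K$ get both weights equal to $1$, and all other bases get default weights.

### 3.3 Cutting Along Small Separators

A ***split*** over a set $U$ of at most three vertices partitions $F$ into $F_1,F_2$ and the edges of $B$ into $B_1,B_2$. We call $(F_i,B_i)$ ***side $i$***. We require that every vertex incident to both sides lies in $U$, and that $\omega(S)=\omega_1(S\cap F_1)\,\omega_2(S\cap F_2)$.

The vertices with exactly one edge in $B_1$ lie in $U$, and their number is even. If there are none, the split is ***closed***. Otherwise there are two, which we call $x$ and $y$, and the split is ***open***.

For the analysis, attach a cone over each cycle of $B$. In an open split exactly one cycle is divided between the sides, and we call its cone vertex $o$. The following table defines the ***seams*** of a split, which are cycles, and their ***spare simplices***. A closed split with $|U|\le2$ has no seam.

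| Split | Seam | Spare simplex |
|---|---|---|
| closed, $U=\{x,y,z\}$ | $xyz$ | none |
| open, $U=\{x,y\}$ | $oxy$ | none |
| open, $U=\{x,y,z\}$ | $oxy$ | the vertex $z$ |
| open, $U=\{x,y,z\}$ | $oxzy$ | the edge $xy$ |

A ***half*** on side $i$ is a connected surface whose boundary is a seam, and which consists of all cone triangles over $B_i$ and some triangles of $F_i$. It is ***heavy*** if it contains the spare simplex of its seam, and ***light*** otherwise. Let $\alpha_i(\gamma)$ be the sum of $\omega_i(P\cap F_i)[P]$ over the light halves $P$ on side $i$ with seam $\gamma$. Let $\beta_i(\gamma)$ be the same sum over heavy halves. We call these the ***values*** of side $i$. Finally, put $\varepsilon_i=\omega_i(\emptyset)$ if $B_i=\emptyset$, and $\varepsilon_i=0$ otherwise.

**Lemma 6.** *For every split,*
$$\Phi(F,B)=\varepsilon_2\Phi(F_1,B_1)+\varepsilon_1\Phi(F_2,B_2)+\sum_{\text{seams }\gamma}\bigl(\alpha_1\alpha_2+\alpha_1\beta_2+\beta_1\alpha_2\bigr)(\gamma).$$

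*Proof.* Adding the cones identifies solutions $S$ with closed connected surfaces $S^+$ that contain all cone triangles. Let $P_i$ be the part of $S^+$ on side $i$. The first two terms count the solutions for which $P_2$ or $P_1$ is empty.

Otherwise $\gamma=\partial P_1=\partial P_2$ is a nonempty graph in which all degrees are even. In a closed split its vertices lie in $U$. In an open split they lie in $U\cup\{o\}$, and its edges at $o$ are exactly $ox$ and $oy$. Hence $\gamma$ is a seam.

The link of a vertex $v$ in $S^+$ is a cycle that changes sides exactly at the neighbors of $v$ on $\gamma$. So it changes sides twice or not at all. It follows that $P_1$ and $P_2$ are surfaces that intersect exactly in $\gamma$, and in particular they do not both contain the spare simplex. Each is connected, since a component avoiding $\gamma$ would be a closed surface properly contained in $S^+$.

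Conversely, take halves $P_1,P_2$ with the same seam $\gamma$, not both heavy. They intersect exactly in $\gamma$. Indeed, any other common simplex would have to contain the spare simplex or be the edge $oz$, and $oz$ is not common because $z$ is not incident to both $B_1$ and $B_2$. Their union is therefore a closed connected surface of type $[P_1][P_2]$. ∎

When $|U|=3$, a single cell over $U$ can realize any prescribed values. For a closed split, take a plain cell and no boundary edges. For an open split, take a peaked cell with the boundary edges $xp$ and $py$. The parity conditions at $px$, $py$ and $pz$ leave four subsets of this cell. We name them as follows.

| Status | Seam | Light | Heavy |
|---|---|---|---|
| ***off*** | $oxy$ | $\{pxy\}$ | $\{pxz,pyz,xyz\}$ |
| ***on*** | $oxzy$ | $\{pxz,pyz\}$ | $\{pxy,xyz\}$ |

With the two cone triangles, each of these is a disk. So the four values of the cell are its four weights.

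**Corollary 7.** *Suppose $|U|=3$ and the triangle on $U$ is not in $F_2$. Given the values of side 1, we can replace that side by one cell over $U$ so that the census decreases by exactly $\varepsilon_2\Phi(F_1,B_1)$.*

*Proof.* Use the cell with the same values. In the closed case give it absent weight $\varepsilon_1$. Then compare the two expansions given by Lemma 6. ∎

If side 1 has bounded size, everything in Corollary 7 can be computed by brute force. For larger sides we use recursion.

**Lemma 8.** *Let $(V_1,V_2)$ be a separation of order at most three of the core $G$ of a standard instance. Let $U=V_1\cap V_2$, and obtain $G_i$ from $G[V_i]$ by making $U$ a clique. The census can be computed in polynomial time from the censuses of at most four standard instances with core $G_1$, followed by one with core $G_2$.*

*Proof.* Put on side 1 the cells with base in $V_1$, the edges of $B$ at their peaks, and the edges of $B$ inside $V_1$. Put everything else on side 2. This is a split over $U$.

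Suppose $|U|\le2$. If the split is closed, Lemma 6 needs only $\Phi(F_1,B_1)$ and $\Phi(F_2,B_2)$. If it is open, the census is $\alpha_1\alpha_2$. When $xy\notin B_i$, adding the triangle $oxy$ to each half shows that $\alpha_i=\Phi(F_i,B_i\cup\{xy\})$. When $xy\in B_i$, the only possible half is the triangle $oxy$ itself, so $\alpha_i$ is $\omega_i(\emptyset)$ if $B_i=\{xy\}$ and is $0$ otherwise.

Suppose $|U|=3$. We measure the values of side 1 by replacing side 2 with a test cell over $U$. We subdivide the base of the test cell by a new central vertex, so that it shares no triangle with $F_1$. This does not affect its values. Lemma 6 gives the outcome of each test.

- In a closed split, a test cell with absent weight $0$ and present weight $1$ gives the census $\alpha_1$.
- In an open split, a test cell whose only nonzero value is $\beta_2(\gamma)=1$ gives $\alpha_1(\gamma)$. One whose only nonzero value is $\alpha_2(\gamma)=1$ gives $\alpha_1(\gamma)+\beta_1(\gamma)$.

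To make a test instance standard, combine the test cell with the cell of side 1 over $U$, if there is one. With the boundary edges at their peaks, they form a side of bounded size in another split over $U$. Corollary 7 replaces them by one cell, giving a standard instance with core $G_1$.

A closed split thus needs one test and the census $\Phi(F_1,B_1)$. An open split needs four tests, and has $\varepsilon_2=0$. Corollary 7 now replaces side 1 and leaves a standard instance with core $G_2$. ∎

**Lemma 9.** *In Lemma 8, suppose that every edge of $G$ lies in a 3-cycle and that $(V_1,V_2)$ has minimum order among proper separations. Then $G_1$ and $G_2$ are minors of $G$.*

*Proof.* By symmetry, consider $G_1$. There is nothing to prove if $|U|\le1$. If $|U|=2$, minimality gives a path through $V_2\setminus U$ joining the two vertices of $U$. If $|U|=3$, then $G$ is 3-connected. A vertex of $V_2\setminus U$ lies in a 3-cycle, which is contained in $V_2$. By Menger's theorem, three disjoint paths join this cycle to $U$. They stay in $V_2$ if we stop them on reaching $U$. Contracting them makes $U$ a clique. ∎

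### 3.4 Removing Peaks and Vertices

A vertex $u$ of the core $G$ is ***flat*** if its neighborhood $G[N(u)]$ is a cycle or a disjoint union of paths. In a solution, each peaked cell has the status on or off defined above. We say that a plain cell is on if its triangle is present, and off otherwise.

**Lemma 10.** *If $u$ is flat, we can compute a list of at most two patterns such that, in every solution, the statuses of the cells at $u$ follow one of them. If there are two patterns, they differ on every cell at $u$.*

*Proof.* Let $\bar S$ be the set of bases of the cells that are on in a solution $S$. The table of statuses shows that $\partial\bar S$ is obtained from $B$ by replacing each path $xpy$ through a peak with $xy$, modulo two. It is therefore independent of $S$. The bases at $u$ correspond to the edges of $G[N(u)]$, so $\bar S$ selects a subgraph of $G[N(u)]$ with known degree parities. A forest has at most one such subgraph. A cycle has either none or two complementary ones. ∎

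**Lemma 11.** *Suppose $B$ has no cycle of length three. Let $t$ be a peaked cell whose base vertices are flat. In polynomial time we can remove its peak and shorten $B$ by one edge, without changing the core or the census.*

*Proof.* Let $t$ have base $xyz$ and boundary edges $xp,py$. Then $xy\notin B$.

*Step 1: eliminating heavy states.* Fix a status $s$ of $t$, and let $\sigma$ be its spare simplex, either $z$ or $xy$. All cells containing $\sigma$ share a flat vertex. By Lemma 10, their statuses are determined in the solutions where $t$ has status $s$. If neither pattern allows $s$, we set both weights of $t$ for this status to zero. Otherwise, let $\mathcal C$ be the set of peaked cells whose spare simplex, in their determined status, is $\sigma$. Note that $t\in\mathcal C$.

We claim that the statuses determine whether $\sigma$ is used by a cell outside $\mathcal C$. For a fixed status, the heavy and light states of a cell use the same vertices and edges of the core, except for those containing the spare simplex. So the choice between them matters only if the spare simplex is a face of $\sigma$. For a cell outside $\mathcal C$, this means that $\sigma=xy$ and the spare simplex is $x$ or $y$. Such a cell is never heavy, because that would give a vertex of $B$ a cyclic link. This proves the claim.

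Apply the proof of Lemma 6 with one cell of $\mathcal C$ as a side. It shows that a heavy state can always be exchanged for the light one. The reverse exchange is possible exactly when no other cell uses $\sigma$. Both exchanges preserve the type.

Group the solutions in which $t$ has status $s$ by the result of making all cells of $\mathcal C$ light. Let $\alpha_c$ and $\beta_c$ be the light and heavy weights of $c\in\mathcal C$ in its determined status. Summed over a group, the cells of $\mathcal C$ contribute
$$\prod_{c\in\mathcal C}\alpha_c+\sum_{c\in\mathcal C}\beta_c\prod_{c'\in\mathcal C\setminus\{c\}}\alpha_{c'},$$
where the second term is omitted if $\sigma$ is used outside $\mathcal C$. By the claim, this quantity is the same for all groups.

For the determined statuses, make this quantity the light weight of $t$, set the other light weights in $\mathcal C$ to $1$, and set all heavy weights in $\mathcal C$ to $0$. Each group keeps its total weight. The remaining solutions are unaffected, since they give every cell of $\mathcal C$ its other status. We do this for both choices of $s$.

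Now $t$ is light in every solution of nonzero weight. Moreover, if $t$ is on in such a solution, the edge $xy$ is unused. Indeed, $x$ is flat, so $xy$ lies in at most one other cell. As $xy\notin B$, that cell would have to use $xy$ twice. It would then be heavy with spare simplex $xy$, $x$ or $y$. The first case has weight zero and the others are impossible.

*Step 2: deleting the peak.* Delete $p$, and replace $xp,py$ by $xy$ in $B$. The absent and present weights of the base become the old light weights for off and on.

From a new solution we get an old one as follows. If it contains $xyz$, subdivide the boundary edge $xy$ by $p$. Otherwise, attach $pxy$ along that edge. This map is injective and preserves type and weight. By Step 1, its image contains every old solution of nonzero weight. ∎

**Lemma 12.** *Suppose $B$ has no cycle of length three. Let $v$ have degree at least four in the core. Suppose that $v$ and its neighbors are flat and lie only in plain cells. In polynomial time we can reduce the computation of the census to a standard instance whose core is obtained by contracting an edge at $v$.*

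*Proof.* We first list the possible links of $v$ in a solution, which we call *options*.

- If $v\notin B$, the options are the empty graph and, if it is a cycle, $G[N(v)]$. Let $u$ be any neighbor of $v$.
- If $v\in B$, let $u,u'$ be its neighbors on $B$. Then $uu'\notin B$, and the options are the paths from $u$ to $u'$ in $G[N(v)]$.

There are at most two options. If there is none, the census is zero. For an option $P$, let $w_P$ be the product of the weights of the cells at $v$ when the link of $v$ is $P$. The *fan* of $P$ is the set of triangles $uab$, where $ab$ ranges over the edges of $P$ not containing $u$. As $G[N(v)]$ has no 3-cycle, no fan triangle is a base of $G$.

Contract $uv$ into $u$ and discard the cells at $v$. If $v\in B$, replace the path $uvu'$ in $B$ by $uu'$. Give the fan triangles both weights $1$, with the following adjustment. If there are two options, one of them, $P$, has a nonempty fan. Give one triangle of this fan present weight $w_P$ and absent weight $w_{P'}$, where $P'$ is the other option. If there is only one option $P$, multiply the final census by $w_P$ instead.

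Given an old solution with link $P$ at $v$, replace its triangles at $v$ by the fan of $P$. We check that this gives a new solution of the same type.

- If $P$ is empty, nothing changes.
- If $P$ is a cycle, we exchange two disks bounded by $P$. The interior edges of the fan are not in $G$, so they are not used elsewhere.
- If $P$ is the single edge $uu'$, we remove the triangle $uvu'$, which has two boundary edges and one interior edge.
- If $P$ is a longer path, we exchange two disks whose boundaries contain $P$. Again the interior edges of the fan are not in $G$. The edge $uu'$ is also unused in the old solution. Indeed, if it is in $G$, then $uvu'$ is absent, at most one other triangle contains $uu'$ because $u$ is flat, and $uu'\notin B$. So both disks meet the rest of the solution only in $P$.

Conversely, consider a new solution of nonzero weight. An interior edge of a fan is not in the boundary, and apart from its two fan triangles it lies only in triangles with default weights. So each fan is present entirely or not at all. If $v\notin B$, this identifies a unique option.

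If $v\in B$, exactly one triangle of the solution contains $uu'$. Every nonempty fan contains such a triangle, so at most one nonempty fan is present. If none is, the triangle on $uu'$ is an old one. Then $uu'$ is an edge of $G$, and it is an option with an empty fan.

In every case we can undo the exchange in a unique way. The correspondence preserves weights by construction. ∎

### 3.5 Finding Flat Vertices

**Lemma 13.** *There is a polynomial $q$ such that the following holds. Let $H$ be an apex graph with $h$ vertices, and let $G$ be a 4-connected graph with no $H$ minor and treewidth at least $q(h)$. Then $G$ has a vertex $v$ such that all vertices within distance two of $v$ are flat.*

*Proof.* Choose $m=O(h)$ so that $H$ is a minor of the $m\times m$ grid with an added vertex adjacent to all others. Put $s=12288h^{24}m^2$, $r=20(s+1)$ and $q(h)=f(h,r)$. As $G$ has no $K_h$ minor, Theorem 5 gives $A$, $Y$, $Z$, $W$ and $\Gamma$.

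*Shortcuts.* An elementary reduction lets us bypass deleted vertices along the new clique. By induction, every path in $G[Y]$ whose ends survive in $\Gamma$ contains the vertex set of a path in $\Gamma$ with the same ends. Since $\Gamma$ is drawn in a disk, $G[Y]$ has no two disjoint paths whose ends alternate around $Z$.

*Lines.* For $1<j<r$, let *row $j$* be the path of $W$ through $(1,j),\dots,(2r,j)$. For $1<i<r$, let *column $i$* be the zigzag path through the vertices with first coordinate $2i-1$ or $2i$. Call these paths *lines*. The rows are pairwise disjoint, as are the columns, and the ends of every line are pegs.

For a line $L$, the graph $W-L$ has two components. They contain pegs on opposite arcs of the outer cycle between the ends of $L$. A path in $G[Y]-L$ between these components would give a path between two such pegs that is disjoint from $L$, which is impossible. Hence **every line separates its two sides of the wall in $G[Y]$**.

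*Flaps.* A *flap* is a component of $G[Y]-T$ that avoids $Z$, where $|T|\le3$. We need three facts.

1. Every vertex of $Y$ missing from $\Gamma$ lies in a flap. The separator that deleted it also separates it from $Z$ in $G[Y]$, by the shortcut property.
2. Every flap has a neighbor in $A$. Otherwise $T$ would separate it from $Z\setminus T$ in the 4-connected graph $G$.
3. A flap meets at most one row and at most one column. A line that meets it has its ends in $Z$, and so contains two vertices of $T$.

*Windows.* Let $j_0=r/2$. For $1\le k\le s$, let $v_k$ be a vertex on both row $j_0$ and column $20k$. The *window* $W_k$ is the part of $W$ from row $j_0-5$ to row $j_0+5$ and from column $20k-5$ to column $20k+5$. The windows are connected, pairwise disjoint, and disjoint from $Z$. Since lines separate, a path in $G[Y]$ that starts at $v_k$ and meets at most five rows and at most five columns meets $W$ only in $W_k$.

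Let $N_k$ be the set of vertices within distance three of $v_k$ in $G[Y]$. By the last observation, $N_k$ avoids $Z$. Call $k$ *bad* if $N_k$ contains a neighbor of $A$ or meets a flap.

*Some index is not bad.* If $k$ is bad, facts 2 and 3 give a path in $G[Y]$ from $v_k$ to a neighbor of $A$ that meets at most five rows and five columns. Starting from its last vertex in $W$, we get a path from $W_k$ to $A$ that otherwise avoids $W$. If all indices are bad, some vertex $a\in A$ is reached in this way from $m^2$ windows.

List the vertices of the $m\times m$ grid row by row, reversing direction after each row. Assign them in this order to the $m^2$ windows, from left to right. Join consecutive windows along row $j_0$.

The remaining grid edges between grid rows $i$ and $i+1$ join $m-1$ nested pairs of windows. Route the $d$-th pair from the inside along the central columns of its two windows and along one row of $W$. Use row $j_0+5+d$ if $i$ is odd and row $j_0-5-d$ if $i$ is even. Different odd values of $i$ involve disjoint intervals of windows, as do different even values. So all these routes are disjoint outside the chosen windows.

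Contract each chosen window to a vertex, and contract into $a$ the parts of its paths that lie outside $W$. This exhibits $H$ as a minor of $G$, a contradiction.

*An index that is not bad gives the vertex.* Fix such a $k$. The vertices of $N_k$ have all their neighbors in $Y$, so $N_k$ is the ball of radius three around $v_k$ in $G$. By fact 1, it survives in $\Gamma$.

Let $u$ be within distance two of $v_k$, and let $bc$ be an edge of $G[N(u)]$. Suppose a neighbor of $u$ in $G$ were drawn inside the cycle $ubc$. Then $\{u,b,c\}$ would separate it from $Z$ in $\Gamma$, and hence in $G[Y]$. It would lie in a flap and in $N_k$, which is excluded. Therefore $b$ and $c$ are consecutive among the neighbors of $u$ in $G$, in their cyclic order around $u$. Thus $G[N(u)]$ is a subgraph of a cycle, and $u$ is flat. ∎

### 3.6 Dynamic Program

We need a weighted counting version of the bounded-treewidth algorithm of [1]. A simple one suffices, since we do not optimize the dependence on the width.

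**Lemma 14.** *If the core of a standard instance has at most $n$ vertices and treewidth $k$, its census can be computed in $2^{k^{O(1)}}n^{O(1)}$ time.*

*Proof.* For a set $S$ of triangles, define a graph $\Lambda(S)$ whose nodes are the directed edges of $S$. Join $(u,a)$ to $(u,b)$ whenever $uab\in S$. This graph is the disjoint union of the vertex links. Hence $S$ is a solution exactly when

1. each edge of $B$ lies in one triangle of $S$, and each other edge lies in zero or two;
2. the number of components of $\Lambda(S)$ equals the number of vertices of $S$; and
3. $S$ has one component.

Compute a tree decomposition of the core of width $O(k)$ [3], and add a leaf bag for each peaked cell. Root it at an empty bag, and assign each cell to one bag containing its vertices.

At each node, consider the sets $S$ of triangles from cells assigned to its subtree. Require that no edge lies in more than two triangles, and that condition 1 holds for every edge with a forgotten end. The *record* of $S$ consists of

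- the number of triangles on each edge inside the bag;
- the vertices of $S$ in the bag, partitioned by the components of $S$;
- the directed edges of $S$ inside the bag, partitioned by the components of $\Lambda(S)$; and
- the numbers of vertices, triangles and components of $S$, and the number of components of $\Lambda(S)$.

There are $2^{k^{O(1)}}n^{O(1)}$ records. For each we store the total weight of the sets having it, using only the cells assigned to the subtree.

When we add a cell or join two subtrees, the two sets have no common triangle and share only vertices and edges inside the bag. Their weights multiply, and the record of their union is obtained by merging the partitions and updating the counts. When we forget a vertex, we check condition 1 on its edges inside the bag. At the root we check conditions 2 and 3. A solution with $F_0$ vertices and $F_2$ triangles has $(3F_2+|E(B)|)/2$ edges, so its record determines its Euler genus.

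To separate orientable from non-orientable solutions, repeat the computation with oriented triangles. Allow each directed edge to occur in the boundary of at most one chosen triangle, and record which directed edges inside the bag occur. This counts each orientable solution twice and no other solution. Since $2$ is invertible in $\mathcal R$, the two computations give the census. ∎

### 3.7 Running Time Analysis

*Proof of Theorem 1.* On a standard instance with core $G$, perform the first step below that applies, and continue recursively.

1. If $G$ has at most four vertices, use brute force.
2. If an edge of $G$ lies in no base, return $0$ if it is in $B$, and delete it otherwise.
3. If $B$ has a cycle of length three, this cycle bounds a triangle of some cell. That cell and the three edges form one side of a closed split. Replace them with a plain cell using Corollary 7.
4. If $G$ is not 4-connected, take a proper separation of minimum order with $|V_1|\le|V_2|$, and apply Lemma 8.
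5. If all vertices within distance two of some vertex $v$ are flat, apply Lemma 11 to a peaked cell at $v$ or at a neighbor of $v$. If there is no such cell, apply Lemma 12 to $v$.
6. Otherwise, apply Lemma 14.

Correctness follows from the lemmas cited. By Lemmas 9 and 12, every core that occurs is a minor of the original 1-skeleton. So in Step 6 the treewidth is less than $q(h)$ by Lemma 13, and this step takes $2^{h^{O(1)}}n^{O(1)}$ time. Every other step takes polynomial time, apart from its recursive calls.

It remains to count the steps. Steps 2 and 3 and the removal of a peak preserve $V(G)$ and decrease $|E(G)|+|E(B)|$. As $|E(B)|\le2|V(G)|$, only $O(n^2)$ of these occur in a row.

Let $T(N)$ be the largest total number of applications of Lemmas 8, 12 and 14 for a core with at most $N$ vertices. Then $T(N)=0$ for $N\le4$, and otherwise
$$T(N)\le1+\max\{T(N-1),\ 4T(N_1)+T(N_2)\},$$
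where the maximum ranges over $N_1\le N_2<N$ with $N_1+N_2\le N+3$.

We show by induction that $T(N)\le(N-3)^3$ for $N\ge4$. The only nontrivial case is a separation with $N_1\ge5$. Put $m_i=N_i-3$. Since $m_1\le m_2$,
$$1+4m_1^3+m_2^3\le(m_1+m_2)^3\le(N-3)^3.$$
So the number of steps is polynomial.

If $X$ has as many boundary cycles as $B$, the answer is the coefficient of $[X]$ in the census. Otherwise the answer is zero. ∎

Deleting a triangle from $K$ does not change its 1-skeleton. So we can also construct a solution, by deleting triangles for as long as a solution remains.

## 4 Lower Bounds

Sections 4.1–4.3 prove Theorem 2. Sections 4.4 and 4.5 prove Theorems 3 and 4. Problems 1–3 are in NP, because surfaces can be recognized and classified in polynomial time.

### 4.1 Planar Monotone Satisfiability

An instance of Planar Monotone Rectilinear 3-SAT is a formula with a drawing that has no crossings. The variables $\xi_1,\dots,\xi_N$ are rectangles placed in order on a horizontal axis. Each clause has at most three literals. It is drawn as a horizontal segment joined to its variables by vertical legs. Clauses above the axis have only positive literals, and clauses below it have only negative literals.

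**Theorem 15 ([7]).** *Planar Monotone Rectilinear 3-SAT is NP-complete.*

After unit propagation, we may assume that every clause has two or three distinct variables.

### 4.2 The Reduction

We place triangulated disks, called ***regions***, in the plane and connect their boundary edges to one extra vertex $a$. A sphere will consist of a disk made of regions, closed up through $a$. Regions intersect only in the following two configurations.

- In a ***contact***, two regions touch at a single boundary vertex.
- In a ***fork***, a *parent* region has consecutive boundary vertices $s_1,y_1,x,y_2,s_2$. Its $j$-th *child* is attached along the path $xy_js_j$, for $j=1,2$. The two children touch at $x$.

A contact will forbid using both regions. A fork will force the parent to be used exactly when some child is used.

**Layout.** Place ***junction*** regions $J_0,\dots,J_N$ on the axis, with the rectangle of $\xi_i$ between $J_{i-1}$ and $J_i$. Cut a thin lens-shaped hole along the whole length of this rectangle. This leaves an upper region $R_i^{\mathrm{false}}$ and a lower region $R_i^{\mathrm{true}}$, which touch at the two tips of the lens. They are the children in a fork with parent $J_{i-1}$, and also in a fork with parent $J_i$. Thicken the legs at $\xi_i$. Add the upward legs to the upper region and the downward legs to the lower region.

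For a clause with two literals, extend its two legs along the clause segment until they form a contact. For a clause with three literals, end the middle leg in a fork with two new regions as children. Extend these children left and right along the clause segment until they form contacts with the outer legs.

Thus the legs of a clause belong to the regions for the truth values that falsify its literals.

**Triangulation.** Subdivide the boundaries of the regions so that different forks and contacts are several edges apart. Call the resulting edges ***rim edges***. In a fork, let $t_j$ be the vertex after $y_j,s_j$ on the boundary of the $j$-th child.

Cut off the triangle $y_1xy_2$ in the parent and the triangle $y_js_jt_j$ in the $j$-th child. Triangulate the rest of each region from a new interior vertex. In each of these three triangles of a fork, declare the two rim edges a ***conflict pair***. The pairs are
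$$\{xy_1,xy_2\},\qquad\{y_1s_1,s_1t_1\},\qquad\{y_2s_2,s_2t_2\}.$$
Each rim edge is in at most one pair.

**Caps.** Each rim edge $xy$ gets a ***cap***, which is a disk bounded by the cycle $axy$. If the edge is in no conflict pair, its cap is the triangle $axy$. For a conflict pair $\{xy,xz\}$, take new vertices $p,q,w$ and use the caps
$$\{xyp,\ ypw,\ axp,\ apw,\ awy\}\quad\text{and}\quad\{xzq,\ zqw,\ axq,\ aqw,\ awz\}.$$
Both are disks, and both contain $aw$ as an interior edge.

Let $K$ consist of all regions and caps. It can be built in polynomial time. For a conflict pair, the new edges not incident to $a$ are $px,py,pw,wy,qx,qz,qw,wz$. They can be drawn without crossings inside the face $xyz$. So the 1-skeleton of $K$ becomes planar when $a$ is deleted.

### 4.3 Proof of Correctness

**Lemma 16.** *If the formula is satisfiable, then $K$ contains a 2-sphere. If $K$ contains any closed surface, then the formula is satisfiable.*

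*Proof.* Given a satisfying assignment, choose all junctions and, for each variable, the region of its truth value. Consider a clause with three literals whose middle leg is chosen. One of its outer legs is not chosen, and we choose the child that touches such a leg.

Now no contact has both regions chosen. In each fork, either nothing is chosen, or the parent and exactly one child are chosen. The chosen regions are glued along arcs in the pattern of a tree and are otherwise disjoint. Their union is therefore a disk $\Delta$.

The boundary of $\Delta$ contains no conflict pair. Indeed, if a parent and its first child are chosen, then $xy_1$ and $y_1s_1$ are interior to $\Delta$, and $s_2t_2$ is not in $\Delta$. The case of the second child is symmetric. So the caps of the edges of $\partial\Delta$ have disjoint interiors and form a subdivided cone over $\partial\Delta$. Together with $\Delta$ they form a sphere.

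Conversely, let $S\subseteq K$ be a closed surface. The triangles of a region are connected through edges that lie in exactly two triangles of $K$. The same holds for a cap, using the edges $xp,yp,pw,yw$ or their counterparts. So $S$ contains all or none of the triangles of each region and each cap. Call those it contains *chosen*.

Counting triangles on a rim edge shows that its cap is chosen if and only if exactly one region containing that edge is chosen. In particular, some region is chosen. The two caps of a conflict pair are not both chosen, since $aw$ would lie in four triangles. This gives three rules.

1. If a parent is chosen, so is one of its children. Otherwise both $xy_1$ and $xy_2$ are capped.
2. If a child is chosen, so is its parent. Otherwise both $y_js_j$ and $s_jt_j$ are capped.
3. The regions of a contact at a vertex $v$ are not both chosen. Otherwise four rim edges at $v$ are capped, and $av$ lies in four triangles.

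By rule 2, some junction is chosen. By rules 1 and 2, all junctions are chosen, and each variable has a chosen region. Give each variable the truth value of one of its chosen regions.

If a clause were false, all its legs would be chosen. For two literals, this contradicts rule 3. For three literals, rule 1 gives a chosen child of the middle leg. This child touches a chosen outer leg, which again contradicts rule 3. ∎

Theorem 2 follows from Theorem 15 and Lemma 16.

### 4.4 Subsurface Packing

*Proof of Theorem 3.* The first statement is given by Theorems 1 and 2. If $\mathcal G$ excludes a planar graph, the Hasse diagrams have bounded treewidth, so SoG and SP are in P by [1].

Otherwise, reduce from Independent Set in planar graphs of maximum degree three, which is NP-complete [9]. For each vertex, take the boundary of a tetrahedron, with its 1-skeleton drawn as a triangle around a central vertex. For each edge, identify an outer corner of one end's tetrahedron with an outer corner of the other's. Use each corner at most once, following the planar drawing. The resulting 1-skeleton is planar.

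Every edge lies in exactly two triangles. So the closed surfaces in this complex are exactly the nonempty unions of pairwise disjoint tetrahedron boundaries. All have total genus zero, and one with $c$ components exists exactly when the graph has an independent set of size $c$. ∎

### 4.5 Finding 3-Manifolds

In dimension two, the pieces cut off by a small separator are described by bounded data and additive counts. In dimension three, a torus of constant size can carry a whole word, encoded in the meridian of a solid torus. We use this in the manner of layered solid tori [12]. Put
$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \mu=\binom11,\qquad\lambda=\binom21.$$
Let $D_1=LL$, $D_2=LR$ and $D_3=RL$. For a word $u\in\{1,2,3\}^N$, write $D(u)=D_{u_1}\cdots D_{u_N}$.

**Lemma 17.** *For $u,v\in\{1,2,3\}^N$, we have $|\det(D(u)\mu,D(v)\lambda)|=1$ if and only if $u=v$.*

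*Proof.* The matrices have determinant one, and $|\det(\mu,\lambda)|=1$. This settles the case $u=v$. Otherwise, cancel the common prefix of the two words in $L$ and $R$. Up to sign, what remains is $\det(Lb,Rc)=b_1c_1+b_1c_2+b_2c_2$ for positive integer vectors $b$ and $c$. This is at least three. ∎

*Proof of Theorem 4.* We reduce from 3-Coloring. Let the input graph have vertices $1,\dots,N$ and edges $e_1,\dots,e_m$, with $m\ge1$.

*Blocks.* Fix a triangulated torus $T$ and a basis of its first homology. We fix triangulations of the following manifolds, called ***blocks***, in which every boundary component is a copy of $T$.

- For each color $c\in\{1,2,3\}$, a copy of $T\times[0,1]$ in which the class $\zeta$ on the outer torus is homologous to $D_c\zeta$ on the inner torus.
- A *first block*, the connected sum of $M$ and a solid torus with meridian $\mu$.
- A *connecting block*, the connected sum of two solid tori with meridians $\lambda$ and $\mu$.
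- A *last block*, a solid torus with meridian $\lambda$.

Connected sums are taken in the interior. After subdividing the interiors, the boundary of each block is an induced subcomplex. We may also assume that each block has five *marked* interior vertices, adjacent neither to each other nor to the boundary.

*The complex.* An ***arm*** consists of $N+1$ copies of $T$, numbered outward from $0$ to $N$. Between copies $i-1$ and $i$ we attach one block of each color, and we call these three blocks *level $i$*. A ***tube*** consists of a left arm and a right arm that share their copy $0$, the *middle torus*.

Take $m$ tubes. Close the left arm of tube 1 with a first block $E_0$, and the right arm of tube $m$ with a last block $E_m$. For $1\le j<m$, use a connecting block $E_j$ to close both the right arm of tube $j$, with meridian $\lambda$, and the left arm of tube $j+1$, with meridian $\mu$.

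We put two blocks *in conflict* by identifying a marked vertex of one with a marked vertex of the other, using each marked vertex at most once. We do this for

1. any two blocks at the same level of the same arm;
2. blocks of different colors at the same level of the right arm of tube $j$ and the left arm of tube $j+1$; and
3. blocks of the same color at levels $i$ and $i'$ of the right arm of tube $j$, where $e_j=ii'$.

A block is in at most five conflicts. These identifications merge no edges, so we obtain a simplicial complex of size $O(Nm)$.

*Correctness.* In a subcomplex that is a closed 3-manifold, every triangle lies in two tetrahedra. So it contains all or none of the tetrahedra of each block. It cannot contain two blocks in conflict, since their common marked vertex would have a disconnected link. In particular it uses at most one block per level. Following the tori along the chain, we see that it contains every $E_j$ and exactly one block at each level of each arm. Conversely, every such choice without conflicts is a closed 3-manifold.

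Let $u^j$ and $v^j$ be the words of colors chosen on the left and right arms of tube $j$. The manifold is a connected sum $M\#M_1\#\cdots\#M_m$. Here $M_j$ is the union of two solid tori whose meridians on the middle torus are $D(u^j)\mu$ and $D(v^j)\lambda$.

By Lemma 17, $M_j$ is the 3-sphere if $u^j=v^j$, and has nontrivial first homology otherwise. The first homology of the sum is $H_1(M)\oplus\bigoplus_jH_1(M_j)$, and finitely generated abelian groups cancel from direct sums. So the manifold is homeomorphic to $M$ exactly when $u^j=v^j$ for all $j$.

Conflicts of the second kind say that $v^j=u^{j+1}$. Conflicts of the third kind say that $v^j$ colors the ends of $e_j$ differently. Hence a subcomplex homeomorphic to $M$ exists exactly when the graph is 3-colorable.

*Pathwidth.* Use phases $j=0,\dots,m$, each consisting of $N$ bags. Phase $j$ handles the right arm of tube $j$ and the left arm of tube $j+1$, where these exist. Its $i$-th bag contains all simplices at level $i$ of these arms. Every bag of the phase also contains $E_j$, the middle tori of these tubes, and the six blocks in the conflicts for $e_j$.

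Each block lies in some bag, and the bags containing a given simplex are consecutive. So this is a path decomposition of the Hasse diagram. Its width depends only on the fixed blocks, and hence only on $M$. ∎

## 5 Conclusion

We have classified c-SR, SoG and SP on every minor-closed class of 1-skeletons. Assuming P ≠ NP, connected surfaces can be found in polynomial time exactly when an apex graph is excluded, and the two problems with many components are polynomial exactly when the treewidth is bounded. For 3-manifolds, bounded treewidth is not enough. Our methods do not settle the following questions.

- Is c-SR polynomial whenever the *Hasse diagram* excludes a fixed minor? Theorem 2 does not rule this out, because it restricts only the 1-skeleton.
- What is the optimal dependence on $h$ in Theorem 1 under the Exponential Time Hypothesis?
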